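\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[paper=a4paper,margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\halves}{(\tfrac12,\dots,\tfrac12)}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

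\title[Schur complements and the ML-degree]{Schur complements: a short proof of the polynomiality of the maximum likelihood degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manivel, Micha{\l}ek, Monin, Seynnaeve and Vodi\v{c}ka proved that the maximum likelihood degree of a general linear concentration model of fixed dimension is a polynomial in the size $n$ of the matrices. We give a short proof that needs neither complete quadrics nor Schubert calculus. A Schur complement shows that the equivariant Segre classes of the base scheme of matrix inversion are symmetric functions independent of $n$, and the theorem follows without computing them. We also shorten the proof of the Nie--Ranestad--Sturmfels formula for the degree of semidefinite programming, and prove a conjecture of Ga{\l}\k{a}zka on negative values of $n$.
\end{abstract}

\maketitle

\section{Introduction}

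\subsection*{Gaussian models and inverse matrices}
A centred Gaussian distribution on $\RR^n$ is determined by its concentration matrix $K$, the inverse of its covariance matrix. A \emph{linear concentration model} requires $K$ to lie in a given linear space $\cL$ of symmetric matrices. To fit the model to data with sample covariance $S$, one maximizes $\log\det K-\tr(SK)$ over the positive definite $K\in\cL$. The number of complex critical points, for general $S$, is the \emph{maximum likelihood degree}, or ML-degree. When $\cL$ is general, it equals the degree of the variety $\cL^{-1}$, the closure of the set of inverses of the invertible matrices in $\cL$ \cite[Theorem 1]{SU}.

Throughout, $\Sy_n$ is the space of complex symmetric $n\times n$ matrices and $N=\binom{n+1}{2}$ is its dimension.

\begin{defi}
For $1\le d\le N$, let $\phi(n,d)$ be the degree of $\cL^{-1}$ for a general $d$-dimensional subspace $\cL\subset\Sy_n$. For $d>N$, let $\phi(n,d)=0$.
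\end{defi}

Our purpose is to give a simple proof of the following theorem. It was conjectured by Sturmfels and Uhler \cite{SU}, and is the main result of Manivel, Micha{\l}ek, Monin, Seynnaeve and Vodi\v{c}ka \cite[Theorem 1.3 and Section 4]{MMMSV}.

\begin{thm}\label{thm:main}
For each $d\ge1$ there is a polynomial of degree $d-1$ whose value at every integer $n\ge1$ is $\phi(n,d)$.
\end{thm}

The proofs in \cite{MMMSV} use relations among divisors on the variety of complete quadrics to write $n\phi(n,d)$ in terms of algebraic degrees of semidefinite programming. A formula of Graf von Bothmer and Ranestad \cite{BR} expands these degrees in Lascoux coefficients. One must then show that certain sequences of Lascoux coefficients are polynomial \cite[Theorem 4.3]{MMMSV}, by recursions, by minors of Pascal's triangle, or by Schur $Q$-functions. Cid-Ruiz \cite{CR} replaced complete quadrics with a Rees algebra, but his proof still rests on both \cite{BR} and \cite[Theorem 4.3]{MMMSV}.

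We use none of these steps. We write $\phi(n,d)$ in terms of the Segre classes of the scheme of submaximal minors, and give each row of the matrix its own weight $x_i$. The class of codimension $j$ becomes a symmetric polynomial $f_{n,j}(x_1,\dots,x_n)$ of degree $j$, and the ordinary class is its value at $\halves$. One step of Gaussian elimination gives
\[
f_{n+1,j}(x_1,\dots,x_n,0)=f_{n,j}(x_1,\dots,x_n).
\]
For any sequence of symmetric polynomials of fixed degree with this property, the value at $\halves$ is a polynomial in $n$. The complete proof is in Sections \ref{sec:prelim}--\ref{sec:pol}. It quotes only formal properties of Segre classes and of equivariant Chow groups.

The tools are well known. The expression of the degrees of a rational map through Segre classes is classical \cite[Proposition 4.4]{Ful}; for Segre classes and ML-degrees see \cite{AGKMS} and \cite[Section 3]{DMS}. Stabilization of equivariant classes is a standard principle in the theory of Thom polynomials. It appears for Segre--Schwartz--MacPherson classes of rank loci in work of Feh\'er and Rim\'anyi \cite{FR} and, closest to our setting, of Promtapan and Rim\'anyi \cite{PR}. Halving the hyperplane class is a device of Harris and Tu \cite{HT}. Our contribution is the observation that stabilization alone proves Theorem~\ref{thm:main}.

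\subsection*{The degree of semidefinite programming}
For $0<s<n$ and $0<m<N$, intersect the locus of matrices of rank at most $n-s$ with a general $\PP^m\subset\PP(\Sy_n)$. The \emph{algebraic degree of semidefinite programming} $\delta(m,n,n-s)$ is the degree of the dual of this section when the dual is a hypersurface, and is zero otherwise \cite{NRS}. As in \cite{MMMSV}, we set it equal to zero for all other positive $m,n,s$, except that $\delta(N,n,0)=1$.

We no longer need these numbers for Theorem \ref{thm:main}. However, the two results of \cite{MMMSV} about them, Theorems 1.5 and 1.6 there, also have a short equivariant proof. We give it in Section \ref{sec:NRS}, where the coefficients $\psi_I$ and $b_I(n)$ are defined. The formula was conjectured by Nie, Ranestad and Sturmfels \cite[Conjecture 21]{NRS}.

\begin{thm}\label{thm:NRS}
For all positive integers $m,n,s$,
\[
\delta(m,n,n-s)=\sum_{I}(-1)^{m-s-\Sigma I}\binom{m-1}{m-s-\Sigma I}\psi_I\,b_I(n),
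\]
where $I$ runs over the sets of $s$ nonnegative integers with sum $\Sigma I\le m-s$. For fixed $m$ and $s$, this is a polynomial in $n$ that vanishes at $0$.
\end{thm}

\subsection*{Other matrices and negative sizes}
Section \ref{sec:types} carries the polynomiality of $\phi$ over to general and skew-symmetric matrices. In Section \ref{sec:further}, eliminating two rows at once yields a formula for $\phi(-n,d)$ conjectured by Ga{\l}\k{a}zka \cite{Gal}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Symmetric polynomials}
Call a sequence $f_n\in\ZZ[x_1,\dots,x_n]$, $n\ge1$, \emph{stable of degree $j$} if each $f_n$ is symmetric and homogeneous of degree $j$, and $f_{n+1}(x_1,\dots,x_n,0)=f_n(x_1,\dots,x_n)$. In other words, the sequence is a symmetric function of degree $j$.

\begin{lemma}\label{lem:binomial}
If $(f_n)$ is stable of degree $j\ge1$, then $f_n\halves$ is given, for all $n\ge1$, by a polynomial in $n$ of degree at most $j$ that vanishes at $0$.
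\end{lemma}

\begin{proof}
Group the terms of $f_n$ by the set of variables that they involve. Up to renaming the variables, the group belonging to a set of size $r$ consists of the terms of $f_r$ that involve all of $x_1,\dots,x_r$. Its value $c_r$ at $\halves$ therefore depends only on $r$, and is zero unless $1\le r\le j$. Hence $f_n\halves=\sum_{r=1}^jc_r\binom nr$.
\end{proof}

\subsection{Segre classes}
Let $X$ be a smooth variety and $Z\subsetneq X$ a closed subscheme. Let $\pi$ be the blow-up of $X$ along $Z$, with exceptional divisor $E$. We put
\[
\sigma_j(Z,X)=\pi_*\bigl((-E)^j\bigr)\in A^j(X).
\]
Thus $\sigma_0=1$, and $-\sum_{j\ge1}\sigma_j$ is the Segre class of $Z$, pushed forward to $X$ \cite[Corollary 4.2.2]{Ful}.

Suppose that a torus $T=(\CC^*)^r$ acts on $X$ and preserves $Z$. The equivariant Chow group is $A^j_T(X)=A^j(X_T)$, where $X_T=(X\times U)/T$ \cite{EG1}. Here $U$ is an open subset of a representation on which $T$ acts freely, and whose complement has codimension greater than $j$. We put
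\[
\sigma_j^T(Z,X)=\sigma_j(Z_T,X_T)\in A_T^j(X).
\]
One may take $U=(\CC^{j+1}\setminus0)^r$, so that $X_T$ is a bundle over $(\PP^j)^r$ with fibre $X$. If $X$ is a representation, this is a vector bundle, and $A_T^*(X)=A_T^*(\mathrm{pt})=\ZZ[x_1,\dots,x_r]$ is the symmetric algebra on the characters of $T$.

We need one standard property of these classes.

\begin{lemma}\label{lem:flat}
Let $\rho:T'\to T$ be a homomorphism of tori, $X'$ a smooth $T'$-variety, and $g:X'\to X$ a flat morphism with $g(t\cdot y)=\rho(t)\cdot g(y)$. Then
$g^*\sigma_j^T(Z,X)=\sigma_j^{T'}(g^{-1}Z,X')$.
\end{lemma}

\begin{proof}
Choose $U$ for $T$ and $U'$ for $T'$, and form $X'_{T'}$ using $U\times U'$. The map $g^*$ is the pull-back along the induced flat morphism $X'_{T'}\to X_T$, under which the inverse image of $Z_T$ is $(g^{-1}Z)_{T'}$. Segre classes and their push-forwards commute with flat pull-back \cite[Propositions 4.2(b) and 1.7]{Ful}. The same argument shows that $\sigma^T_j$ does not depend on $U$.
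\end{proof}

\section{ML-degrees via Segre classes}\label{sec:segre}

Let $D_n\subset\Sy_n$ be the subscheme defined by the minors of size $n-1$, that is, by the entries of the adjugate matrix $\adj A$. In particular $D_1$ is empty. The torus $T_n$ of invertible diagonal matrices acts on $\Sy_n$ by $A\mapsto tAt$ and preserves $D_n$.

\begin{defi}
For $n\ge1$ and $j\ge0$, let
\[
f_{n,j}=\sigma_j^{T_n}(D_n,\Sy_n)\in\ZZ[x_1,\dots,x_n],\qquad a_j(n)=f_{n,j}\halves.
\]
\end{defi}

\begin{prop}\label{prop:formula}
For all $n,d\ge1$,
\begin{equation}\label{eq:formula}
\phi(n,d)=\sum_{j=0}^{d-1}\binom{d-1}{j}(n-1)^{d-1-j}a_j(n).
\end{equation}
\end{prop}

\begin{proof}
Let $W=\Sy_n\oplus\CC^d$; the second summand lets us include the case $d>N$. Let $Z\subset\PP(W)$ be defined by the equations of $D_n$, and let $h$ and $H$ be the hyperplane classes of $\PP(W)$ and $\PP(\Sy_n)$. On the blow-up of $\PP(W)$ along $Z$, the rational map $[A,u]\mapsto[\adj A]$ becomes a morphism $\nu$ to $\PP(\Sy_n)$, and $\nu^*H=(n-1)h-E$. We claim that
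\begin{equation}\label{eq:integral}
\phi(n,d)=\int h^N\bigl((n-1)h-E\bigr)^{d-1}.
\end{equation}
If $d>N$, then $H^{d-1}=0$ and both sides vanish. Let $d\le N$. Since $h$ is base point free, $h^N$ is the class of the strict transform of a general $\PP^{d-1}\subset\PP(W)$. This $\PP^{d-1}$ projects isomorphically onto a general $\PP(\cL)\subset\PP(\Sy_n)$. As inversion is injective, $\nu$ maps the strict transform birationally onto $\PP(\cL^{-1})$. This proves \eqref{eq:integral}.

After expanding \eqref{eq:integral}, it remains to show that $\sigma_j(Z,\PP(W))=a_j(n)h^j$. Let $\CC^*$ act on $\Sy_n$ and $W$ by scalar multiplication, and write $\sigma_j^{\CC^*}(D_n,\Sy_n)=\alpha x^j$. The schemes $D_n$ and $Z$ have the same inverse image under the flat projections
\[
\Sy_n\longleftarrow W\setminus0\longrightarrow\PP(W).
\]
The second projection identifies $A^*(\PP(W))$ with $A^*_{\CC^*}(W\setminus0)$, and $h$ with $x$. So Lemma \ref{lem:flat} gives $\sigma_j(Z,\PP(W))=\alpha h^j$. Finally, the action $A\mapsto t^2A$ of $\CC^*$ arises from the action of $T_n$ through $t\mapsto\diag(t,\dots,t)$, and also from scalar multiplication through $t\mapsto t^2$. Lemma \ref{lem:flat}, with $g$ the identity, gives $f_{n,j}(x,\dots,x)=\alpha(2x)^j$. Hence $\alpha=a_j(n)$.
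\end{proof}

\section{Polynomiality of the ML-degree}\label{sec:pol}

The following proposition is the only place where we compare matrices of different sizes.

\begin{prop}\label{prop:stable}
For each $j$, the sequence $(f_{n,j})_{n\ge1}$ is stable of degree $j$.
\end{prop}

\begin{proof}
By definition $f_{n,j}$ is homogeneous of degree $j$. A simultaneous permutation of rows and columns preserves $D_n$, and is equivariant for the same permutation of the factors of $T_n$. So $f_{n,j}$ is symmetric by Lemma \ref{lem:flat}.

Let $X\subset\Sy_{n+1}$ be the open set where the last diagonal entry is nonzero, and consider the Schur complement
\[
\gamma:X\to\Sy_n,\qquad M=\begin{pmatrix}A&v\\ v^\top&c\end{pmatrix}\longmapsto A-vc^{-1}v^\top.
\]
In the coordinates $(\gamma(M),v,c)$ it is a projection, so it is flat. Embed $T_n$ in $T_{n+1}$ by $t_{n+1}=1$. Then $\gamma$ and the inclusion $X\subset\Sy_{n+1}$ are both $T_n$-equivariant.

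Row and column operations defined on all of $X$ turn $M$ into $\diag(\gamma(M),1)$, without changing its ideal of minors of size $n$. This ideal is thus generated by $\det\gamma(M)$ and the minors of size $n-1$ of $\gamma(M)$. The determinant is redundant by Laplace expansion. Therefore, as schemes,
\[
D_{n+1}\cap X=\gamma^{-1}(D_n).
\]
By Lemma \ref{lem:flat}, the polynomials $f_{n+1,j}(x_1,\dots,x_n,0)$ and $f_{n,j}(x_1,\dots,x_n)$ have the same image under $A^*_{T_n}(\mathrm{pt})\to A^*_{T_n}(X)$. This map is injective, because restriction to the fixed point $\diag(0,\dots,0,1)\in X$ is a left inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $a_0(n)=1$. For $j\ge1$, Proposition \ref{prop:stable} and Lemma \ref{lem:binomial} show that $a_j(n)$ is a polynomial of degree at most $j$. By \eqref{eq:formula}, $\phi(n,d)$ is given for all $n\ge1$ by a polynomial of degree at most $d-1$.

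To see that the degree is exactly $k=d-1$, we give a lower bound. As $\phi(n,1)=1$, we may assume $k\ge1$. Let $n=kq$ with $q$ large. For general $A_0,\dots,A_k,B_1,\dots,B_k\in\Sy_n$, the number $\phi(n,d)$ counts the $y\in\CC^k$ for which $A(y)=A_0+\sum y_lA_l$ is invertible and
\[
\tr\bigl(B_lA(y)^{-1}\bigr)=0,\qquad l=1,\dots,k.
\]
Now take $A(y)$ to be diagonal, with $k$ blocks $\diag(y_l-1,\dots,y_l-q)$, and take $B_l$ to be the projection onto the $l$-th block. The $l$-th equation becomes $\sum_{i=1}^q(y_l-i)^{-1}=0$, which has $q-1$ simple roots by Rolle's theorem. The resulting $(q-1)^k$ solutions survive small perturbations of the matrices, by the implicit function theorem. Hence $\phi(kq,d)\ge(q-1)^k$.
\end{proof}

\section{The Nie--Ranestad--Sturmfels formula}\label{sec:NRS}

For a set $I=\{i_1<\dots<i_s\}$ of nonnegative integers, let $s_I(y_1,\dots,y_s)$ be the Schur polynomial of the partition $(i_s-s+1,\dots,i_2-1,i_1)$. It has degree $\Sigma I-\binom s2$. The \emph{Lascoux coefficients} $\psi_I$ are defined by
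\begin{equation}\label{eq:psi}
\prod_{1\le a\le b\le s}(1-y_a-y_b)^{-1}=\sum_I\psi_I\,s_I(y_1,\dots,y_s).
\end{equation}
The Schur $Q$-polynomial with parts $i_s+1,\dots,i_1+1$ is
\begin{equation}\label{eq:Q}
Q_{I+1}(x_1,\dots,x_n)=\sum_{J}s_I(x_J)\prod_{\substack{a,b\in J\\ a\le b}}(x_a+x_b)\prod_{\substack{a\in J\\ b\notin J}}\frac{x_a+x_b}{x_a-x_b},
\end{equation}
where $J$ runs over the $s$-element subsets of $\{1,\dots,n\}$. This is the usual definition by symmetrization \cite[Sections III.2 and III.8]{Mac}, with the sum over the orderings of $J$ carried out by the bialternant formula. One sets $b_I(n)=Q_{I+1}\halves$, with $n$ arguments. Setting the last variable to zero in \eqref{eq:Q} shows that $Q_{I+1}$ is stable, of degree $\Sigma I+s$. By Lemma \ref{lem:binomial}, $b_I(n)$ is a polynomial that vanishes at $0$. So the last assertion of Theorem \ref{thm:NRS} follows from the formula.

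Let $V=\CC^n$. We start from the description of $\delta$ as a bidegree of a conormal variety \cite[Theorems 10 and 13]{NRS}: for $0<s<n$ and $0<m<N$,
\begin{equation}\label{eq:conormal}
\delta(m,n,n-s)=\int_Ch^{N-1-m}H^{m-1}.
\end{equation}
Here $C\subset\PP(S^2V)\times\PP(S^2V^*)$ is the variety of pairs $(A,B)$ with $AB=0$, $\rk A\le n-s$ and $\rk B\le s$, and $h,H$ are the two hyperplane classes.

The resolution of $C$ used below is that of \cite{BR}, and localization was applied to $\delta$ by Hiep \cite{Hiep}. Our last step is a case of Pragacz's push-forward formula \cite[(4.7)]{FP}, which also appears in the second proof of \cite[Lemma 5.4]{MMMSV}. The saving comes from expanding in the equivariant hyperplane class, which removes the need for the changes of basis made there.

\begin{proof}[Proof of Theorem \ref{thm:NRS}]
For $s>n$ both sides vanish, so let $s\le n$. Let $G$ be the Grassmannian of rank $s$ quotients of $V$, with tautological sequence $0\to\cK\to V\to\cQ\to0$. Let $P=\PP(S^2\cQ^*)$ be the bundle of lines in $S^2\cQ^*$, with $H=c_1(\cO_P(1))$. The bundle $\cF=S^2V/S^2\cK$ has rank $w=s(n-s)+\binom{s+1}2=\dim P+1$. We claim that
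\begin{equation}\label{eq:deltaP}
\delta(m,n,n-s)=\int_Pc_{w-m}(\cF)\,H^{m-1}.
\end{equation}
Suppose $s<n$. The condition $A\in S^2\cK$ defines a projective subbundle of $\PP(S^2V)\times P$, of class $\sum_ih^ic_{w-i}(\cF)$. It maps birationally onto $C$, since its fibre over $(A,B)$ is the set of subspaces of dimension $n-s$ between $\operatorname{im}A$ and $\ker B$. So \eqref{eq:conormal} gives \eqref{eq:deltaP} for $m<N$, and for $m\ge N>w$ both sides vanish. If $s=n$, then $P=\PP^{N-1}$ and $\cF$ is trivial of rank $N$, so both sides are $1$ for $m=N$ and $0$ otherwise.

Let $T=T_n$ act on $V$ with weights $x_1,\dots,x_n$. Put $\xi=c_1^T(\cO_P(1))$ and
\[
R_j=\int_Pc_w^T(\cF)\,\xi^{j-1}\in\ZZ[x_1,\dots,x_n].
\]
Scalar matrices act trivially on $P$, and with weight $2$ on $\cF$ and $\cO_P(1)$. Restriction to them sends each $x_i$ to $x$, the class $c_w^T(\cF)$ to $\sum_i(2x)^ic_{w-i}(\cF)$, and $\xi$ to $H+2x$. Setting $x=\frac12$ and expanding $H^{m-1}=(\xi-1)^{m-1}$ turns \eqref{eq:deltaP} into
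\begin{equation}\label{eq:deltaR}
\delta(m,n,n-s)=\sum_{j=1}^m(-1)^{m-j}\binom{m-1}{m-j}R_j\halves.
\end{equation}

The push-forward of $\xi^{j-1}$ to $G$ is the part of degree $j-\binom{s+1}2$ of $c^T(S^2\cQ^*)^{-1}$. Hence, by \eqref{eq:psi},
\[
R_j=\sum_{\Sigma I=j-s}\psi_I\int_Gc_w^T(\cF)\,s_I^T(\cQ).
\]
By the localization formula \cite{EG2}, the integral of a class over $G$ is the sum of its restrictions to the fixed points, each divided by the product of the tangent weights. The fixed points correspond to the subsets $J$ in \eqref{eq:Q}. At such a point, $\cQ$ has weights $x_a$ with $a\in J$. The bundle $\cF$ has weights $x_a+x_b$, where $a\le b$ and at least one index lies in $J$. The tangent weights are $x_a-x_b$ with $a\in J$ and $b\notin J$. The integral is therefore exactly \eqref{eq:Q}, and $R_j=\sum_{\Sigma I=j-s}\psi_IQ_{I+1}$. Substituting this in \eqref{eq:deltaR} proves the theorem.
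\end{proof}

\section{General and skew-symmetric matrices}\label{sec:types}

Define $\phi_A(n,d)$ and $\phi_D(n,d)$ like $\phi(n,d)$, replacing $\Sy_n$ by the space of all $n\times n$ matrices and by the space of skew-symmetric $2n\times2n$ matrices, respectively. The next result is also due to \cite{MMMSV}.

\begin{thm}
For each $d\ge1$, the functions $\phi_A(n,d)$ and $\phi_D(n,d)$ are polynomials in $n\ge1$.
\end{thm}

\begin{proof}
For general matrices, keep the action $A\mapsto tAt$ and the equations of $D_n$. The proofs of Propositions \ref{prop:formula} and \ref{prop:stable} are unchanged, except that the row $v^\top$ is now independent of the column $v$.

For skew-symmetric matrices, let $T_n$ act by congruence through $\diag(t_1,t_1,\dots,t_n,t_n)$. Define $D_n$ by the Pfaffians of size $2n-2$. Up to sign they are the nonzero entries of $\Pf(A)A^{-1}$, and they have degree $n-1$, so Proposition \ref{prop:formula} holds with the same proof. In Proposition \ref{prop:stable}, permute pairs of indices, take $c$ to be the last diagonal block of size $2$, and put $\gamma(M)=A+vc^{-1}v^\top$. Where $c$ is invertible, $M$ is congruent to $\diag(\gamma(M),c)$. Its ideal of Pfaffians of size $2n$ is thus generated by $\Pf\gamma(M)$ and the Pfaffians of size $2n-2$ of $\gamma(M)$. The first generator is again redundant, and a matrix with $A=0$ and $v=0$ is again a fixed point.

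In both cases Lemma \ref{lem:binomial} finishes the proof.
\end{proof}

\section{Further consequences}\label{sec:further}

We now regard $\phi(n,d)$ and $a_j(n)$ as polynomials in $n$, so that \eqref{eq:formula} holds for all integers $n$. Since $a_j(0)=0$ for $j\ge1$, it gives $\phi(0,d)=(-1)^{d-1}$. This value and $\phi(-1,d)=(-2)^{d-1}$ were predicted in \cite{MMW} and proved by Ga{\l}\k{a}zka, who conjectured the following extension \cite[Section 3]{Gal}.

\begin{thm}
For all $n,d\ge1$,
\[
\phi(-n,d)=(-1)^{d-1}\sum_{i=1}^{d}2^{d-i}\binom{d-1}{i-1}\phi(n,i).
\]
\end{thm}

\begin{proof}
Repeat the proof of Proposition \ref{prop:stable} in $\Sy_{n+2}$, with $c$ an invertible block of size $2$. Use the subtorus $t_{n+1}t_{n+2}=1$ of $T_{n+2}$, acting on $\Sy_n$ through its projection to $T_n$. The map $\gamma$ is equivariant, and the matrix with $A=0$, $v=0$, $c=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ is a fixed point. We obtain
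\[
f_{n+2,j}(x_1,\dots,x_n,y,-y)=f_{n,j}(x_1,\dots,x_n),
\]
the cancellation property familiar from Schur $Q$-functions.

Write the symmetric function $(f_{n,j})_n$ as a polynomial in the power sums $p_1,\dots,p_j$. By adjoining enough pairs $y,-y$ to the variables, we can change the even power sums in this list arbitrarily while fixing the odd ones. So only odd power sums occur, and the number of factors in each monomial has the parity of $j$. Since $p_r\halves=n/2^r$, it follows that
\begin{equation}\label{eq:parity}
a_j(-n)=(-1)^ja_j(n).
\end{equation}
Now \eqref{eq:formula} gives $(-1)^{d-1}\phi(-n,d)=\sum_j\binom{d-1}j(n+1)^{d-1-j}a_j(n)$. Expand the powers of $n+1=2+(n-1)$. By \eqref{eq:formula} again, the terms with the factor $2^{d-i}$ add up to $2^{d-i}\binom{d-1}{i-1}\phi(n,i)$.
\end{proof}

\begin{ex}
Matrices of size at most $2$ already determine $\phi(n,d)$ for $d\le5$. For $j\ge1$ we have $a_j(0)=0$, and also $a_j(1)=0$ since $D_1$ is empty. The scheme $D_2$ is the reduced origin of $\CC^3$, so $\sum_ja_j(2)h^j=1-h^3/(1+h)^3$. Together with \eqref{eq:parity} and $\deg a_j\le j$, this forces
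\[
a_1=a_2=0,\qquad a_3(n)=-\frac{n(n^2-1)}6,\qquad a_4(n)=\frac{n^2(n^2-1)}4.
\]
For $d=1,\dots,5$, formula \eqref{eq:formula} then returns the classical numbers $1,2,4,4,2$ for conics ($n=3$) and $1,3,9,17,21$ for quadric surfaces ($n=4$).
\end{ex}

\end{document}
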